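\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Locally maximizing orbits and effective rigidity]{Locally maximizing orbits and effective rigidity of convex billiards: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be a centrally symmetric billiard table with a rotational invariant curve $\alpha$ of $4$-periodic orbits. Bialy and Tsodikovich showed that the distance from $\gamma$ to an ellipse is controlled by the measure of those orbits between $\alpha$ and the boundary which fail to be locally maximizing. Their proof combines a theorem comparing two generating functions of a twist map, E.~Hopf's limiting construction, and a long computation of Bialy and Mironov. We give short, self-contained proofs of both the comparison theorem and the estimate. The comparison theorem follows from the convexity of a half-plane, and its billiard case from completing a square. The estimate follows by averaging the second variation, and the long computation is replaced by one integration by parts. The hypotheses are unchanged and the constant is better.
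\end{abstract}

\maketitle

\section{Introduction and the results}

\subsection{\bf Twist maps}
Let $T$ be an exact symplectic twist map of a cylinder $\A$ with coordinates $(q,p)$ and a $C^2$ generating function $H$. Thus $T(q,p)=(q',p')$ means that
\begin{equation}\label{eq:gen}
p=-H_1(q,q'),\qquad p'=H_2(q,q'),
\end{equation}
where subscripts stand for partial derivatives. We take the sign of the twist to be $H_{12}>0$. An orbit $\{(q_n,p_n)\}$ is an \emph{m-orbit} if each finite segment of $\{q_n\}$ is a local maximum of $\sum H(q_n,q_{n+1})$ with the end-points fixed. The union of the m-orbits is denoted by $\M_H$. A \emph{Jacobi field} along an orbit is a solution of
\begin{equation}\label{eq:Jacobi}
b_{n-1}\xi_{n-1}+a_n\xi_n+b_n\xi_{n+1}=0,
\end{equation}
where $a_n=H_{22}(q_{n-1},q_n)+H_{11}(q_n,q_{n+1})$ and $b_n=H_{12}(q_n,q_{n+1})$.

Apart from the constants, the four theorems of this section are due to Bialy and Tsodikovich \cite{BT}. Our contribution is their proofs.

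\begin{theorem}\label{thm:criterion}
The m-orbits are exactly the orbits which carry a positive Jacobi field.
\end{theorem}

At a point of $\M_H$, the image and the pre-image under $T$ of the vertical direction cut the tangent plane into four cones. Let $N_H$ be the one containing $\partial/\partial p$.

\begin{theorem}\label{thm:two}
Suppose that in other symplectic coordinates $(x,y)$ the same map $T$ has a generating function $G$ with $G_{12}>0$. If $\partial/\partial y\in N_H$ on $\M_H$ and $\partial/\partial p\in N_G$ on $\M_G$, then $\M_H=\M_G$.
\end{theorem}

\subsection{\bf Application to convex billiards}
Let $\gamma$ be a closed convex $C^2$ curve with minimal curvature $\beta>0$, oriented counterclockwise around the origin. We parametrize it by arc length $s$ or by the angle $\psi$ of the outer normal. Its support function $h(\psi)$ is $C^2$, and $\rho=h+h''\le1/\beta$ is the radius of curvature. A point $(\psi,\delta)$ of the phase cylinder $\A=S^1\times(0,\pi)$ is the chord leaving $\gamma(\psi)$ at the angle $\delta$ with the tangent. The billiard map $T$ preserves the finite measure
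\[
d\mu=\sin\delta\,ds\,d\delta=\rho\sin\delta\,d\psi\,d\delta .
\]
It has two generating functions: the chord length $L$, and the function $S$ of \cite{BM17}. They have the same m-orbits (Theorem \ref{thm:LS}), so we write $\M$ for either set. Below, $\dist$ is the distance in $L^2$ of the indicated interval, with Lebesgue measure.

\begin{theorem}\label{thm:circle}
Let $W=\operatorname{span}\{1,\cos\psi,\sin\psi\}\subset L^2[0,2\pi]$. Then
\[
\mu(\A\setminus\M)\ge 6\pi\,\beta\,\dist^2(h,W).
\]
Each side vanishes if and only if $\gamma$ is a circle.
\end{theorem}

The main result is the effective form of the theorem of Bialy and Mironov \cite{BM22} on the Birkhoff conjecture.

\begin{theorem}\label{thm:main}
Let $\gamma$ be symmetric about the origin, and let $T$ have a rotational invariant curve $\alpha$ of rotation number $1/4$, all of whose points are $4$-periodic. Let $\mathcal A$ be the region between $\alpha$ and the boundary $\{\delta=0\}$, and let $U=\operatorname{span}\{1,\cos2\psi,\sin2\psi\}\subset L^2[0,\pi]$. Then
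\[
\mu(\mathcal A\setminus\M)\ge 27\sqrt3\,\pi\,\beta^3\dist^2(h^2,U).
\]
Each side vanishes if and only if $\gamma$ is an ellipse.
\end{theorem}

\begin{remark}
The constants stated in \cite{BT} are $\pi^2$ and $25\pi^2/32$. The proofs in its arXiv version use the measure $\mu/4$ and mean-square distances, so in our normalization these constants become $2\pi$ and $25\pi/8$. With either reading, Theorems \ref{thm:circle} and \ref{thm:main} imply the bounds of \cite{BT}.
\end{remark}

Hopf's method was brought to billiards in \cite{B93} and made effective in \cite{B15}; see the survey \cite{BM25}. The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{BT}. It has three stages, and we replace each of them.

\begin{enumerate}
\item In \cite{BT}, the equality $\M_L=\M_S$ comes from Theorems \ref{thm:criterion} and \ref{thm:two} and a check of both cone conditions. This approach has a precursor in \cite[Section 3]{BM22} and is extended to higher dimensions in \cite{BT2}. Here the equality is read off from the single identity \eqref{eq:square}.

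\item Next, the slope of a limiting Jacobi field is shown to be a bounded measurable solution of a Riccati equation, and this equation is integrated. We average the second variation itself (Lemma \ref{lem:average}). No Jacobi field is needed, and only one positive term has to be bounded on the complement of $\M$.

\item Finally, the resulting integral is evaluated by quoting \cite[Lemma 5.1]{BM22}. That lemma is proved by a long term-by-term computation, for which its authors asked for a more conceptual explanation. We observe that, after integration in $\delta$, the integrand is $\rho h^3$ times a total derivative. One integration by parts and a symmetry then give the answer.
\end{enumerate}

We keep from \cite{BM22} the choice of weight, the description of $\alpha$ (reproved in Lemma \ref{lem:alpha}), and the use of the shift $\psi\mapsto\psi+\pi/2$. The concluding Fourier estimates follow \cite{BT}. Averaging the index form over the phase space is a classical device of Riemannian geometry, cf.\ \cite{Green}. Besides textbook facts about billiards, the only dynamical result we quote is Birkhoff's graph theorem.

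Theorems \ref{thm:criterion} and \ref{thm:two} are proved in Subsections \ref{sub:criterion} and \ref{sub:two}. The two inequalities above do not depend on them. A reader interested only in the inequalities can go from \eqref{eq:Q} to Subsection \ref{sub:billiards}.

\section{Second variation along locally maximizing orbits}

\subsection{A half-plane criterion for m-orbits}\label{sub:criterion}
Fix an orbit $z_n=T^nz$. Its second variation is the quadratic form
\[
Q_H(\xi)=\sum_n\big(a_n\xi_n^2+2b_n\xi_n\xi_{n+1}\big)
\]
on finitely supported sequences. Suppose that $Q_H\le0$ and $Q_H(\xi)=0$. Then $\xi$ maximizes $Q_H$, so it solves \eqref{eq:Jacobi}. As $\xi$ has finite support and $b_n\ne0$, it is zero. This gives the known equivalences (cf.\ \cite{MMS})
\begin{equation}\label{eq:Q}
z\in\M_H\iff Q_H\le0\iff Q_H\text{ is negative definite}.
\end{equation}
In particular, the invariant set $\M_H$ is closed.

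Use $DT$ to identify all the tangent planes along the orbit with one plane, and write $[\cdot,\cdot]$ for its area form $dp\wedge dq$. Let $e_n$ be the vector $\partial/\partial p$ at $z_n$. Differentiating \eqref{eq:gen}, we find that in the coordinates $(q,p)$ at $z_n$
\[
e_{n-1}=-\frac{\big(1,H_{22}(q_{n-1},q_n)\big)}{b_{n-1}},\qquad e_n=(0,1),\qquad
e_{n+1}=\frac{\big(1,-H_{11}(q_n,q_{n+1})\big)}{b_n}.
\]
Therefore
\begin{equation}\label{eq:e}
b_{n-1}e_{n-1}+a_ne_n+b_ne_{n+1}=0,\qquad [e_n,e_{n+1}]=1/b_n>0.
\end{equation}
By a \emph{half-plane} we mean a set $\{\lambda>0\}$ with $\lambda$ linear.

\begin{proposition}\label{prop:half}
The orbit is an m-orbit if and only if every finite set of the vectors $e_n$ lies in a half-plane.
\end{proposition}

\begin{proof}
We use the formula for minors from \cite{MP,BT}. For $m<n$, let $D_{m,n}$ be the determinant of $-Q_H$ in the variables $\xi_k$, $m<k<n$. Then
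\[
D_{m,n}=b_m\cdots b_{n-1}\,[e_m,e_n].
\]
Indeed, by \eqref{eq:e} both sides equal $1$ for $n=m+1$, equal $-a_{m+1}$ for $n=m+2$, and obey the recursion $D_{m,n+1}=-a_nD_{m,n}-b_{n-1}^2D_{m,n-1}$. By \eqref{eq:Q} and Sylvester's criterion, $z\in\M_H$ if and only if $[e_m,e_n]>0$ for all $m<n$.

If this holds, the half-plane $\{[e_m,\cdot]>0\}$ contains all $e_n$ with $n>m$. Conversely, inside a half-plane the relation $[v,v']>0$ is the angular order, hence transitive. So if $e_m,\dots,e_n$ lie in a half-plane, \eqref{eq:e} gives $[e_m,e_n]>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By \eqref{eq:e}, the Jacobi fields are the sequences $\lambda(e_n)$ with $\lambda$ linear. A positive one puts all the $e_n$ in a half-plane. Conversely, for an m-orbit choose $\lambda_N$ of norm one and positive on $e_{-N},\dots,e_N$. A limit point $\lambda\neq0$ is non-negative on every $e_n$. If $\lambda(e_n)=0$, then \eqref{eq:e} forces $\lambda(e_{n\pm1})=0$, and so $\lambda=0$. Thus $\lambda(e_n)>0$ for all $n$.
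\end{proof}

\subsection{Comparison of two generating functions}\label{sub:two}
We prove Theorem \ref{thm:two}. Along an m-orbit of $H$ we have $a_n<0$, so by \eqref{eq:e} the vector $e_n$ is a positive combination of $e_{n-1}$ and $e_{n+1}$. Hence these two vectors span the cone $N_H$ at $z_n$, which by assumption contains $\tilde e_n=\frac{\partial}{\partial y}(z_n)$. A half-plane containing $e_{m-1},\dots,e_{n+1}$ therefore contains $\tilde e_m,\dots,\tilde e_n$. Proposition \ref{prop:half} gives $\M_H\subseteq\M_G$, and the roles of $H$ and $G$ can be exchanged.\qed

\subsection{The case of Birkhoff billiards}\label{sub:billiards}
At a reflection $(\psi,\delta)$, the right normals of the incoming and outgoing lines have the angles $\varphi_-=\psi-\delta$ and $\varphi_+=\psi+\delta$. In the frame formed by the right normal and the direction of either line, the point $\gamma(\psi)=(h+ih')e^{i\psi}$ has the coordinates
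\[
p_\pm=h\cos\delta\pm h'\sin\delta,\qquad t_\pm=h'\cos\delta\mp h\sin\delta .
\]
The outgoing line of one reflection is the incoming line of the next. Regarding the chord length $L$ as a function on $\A$, we thus have
\begin{equation}\label{eq:chord}
\varphi_-\circ T=\varphi_+,\qquad p_-\circ T=p_+,\qquad t_-\circ T-t_+=L.
\end{equation}
Put $\sigma=\frac12\rho\sin\delta>0$. The function $S(\varphi_-,\varphi_+)=2h(\psi)\sin\delta$ satisfies $S_1=-p_-$ and $S_2=p_+$, so it generates $T$ in the coordinates $(\varphi,p)$. Its second derivatives are
\[
S_{11}=\sigma-t_-,\qquad S_{12}=\sigma,\qquad S_{22}=\sigma+t_+ .
\]
Let an index $n$ mark values at $T^nz$, and let $w_n$ be the variation of $\varphi_+$ there. By \eqref{eq:chord},
\begin{equation}\label{eq:QS}
Q_S(w)=\sum_n\Big(\sigma_n(w_{n-1}+w_n)^2-L_nw_n^2\Big).
\end{equation}
The length $|\gamma(s_1)-\gamma(s_0)|$ generates $T$ in the coordinates $(s,\cos\delta)$. Its Hessian is given by the classical formula (see, e.g., \cite{B93})
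\[
\frac{(\xi_0\sin\delta_0+\xi_1\sin\delta_1)^2}{L_0}-\frac{\sin\delta_0}{\rho_0}\,\xi_0^2-\frac{\sin\delta_1}{\rho_1}\,\xi_1^2 .
\]
Summing, and writing $\eta_n=\xi_n\sin\delta_n$, we get
\begin{equation}\label{eq:QL}
Q_L(\xi)=\sum_n\Big(\frac{(\eta_n+\eta_{n+1})^2}{L_n}-\frac{\eta_n^2}{\sigma_n}\Big).
\end{equation}

\begin{theorem}[\cite{BT}]\label{thm:LS}
$\M_L=\M_S$.
\end{theorem}

\begin{proof}
In the form $\sum\big(2(\eta_n+\eta_{n+1})w_n-L_nw_n^2-\eta_n^2/\sigma_n\big)$, complete the square once in $w$ and once in $\eta$. By \eqref{eq:QS} and \eqref{eq:QL} the two results are
\begin{equation}\label{eq:square}
Q_L(\xi)-\sum_n\frac{(\eta_n+\eta_{n+1}-L_nw_n)^2}{L_n}
=Q_S(w)-\sum_n\frac{\big(\eta_n-\sigma_n(w_{n-1}+w_n)\big)^2}{\sigma_n}.
\end{equation}
Given $w$, choose $\xi$ so that the sum on the right vanishes. This shows that $Q_L\le0$ implies $Q_S\le0$. For the converse, given $\xi$, choose $w$ so that the sum on the left vanishes. Now apply \eqref{eq:Q}.
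\end{proof}

\section{Effective bounds for circles and ellipses}

Both bounds come from the following inequality.

\begin{lemma}\label{lem:average}
Let $X\subseteq\A$ be a measurable invariant set, and let $w_\pm$ be bounded measurable functions on $\A$ with $w_-\circ T=w_+$. Put
\[
E=\sigma(w_-+w_+)^2,\qquad F=E+t_+w_+^2-t_-w_-^2 .
\]
Then $\int_XF\,d\mu\le\mu(X\setminus\M)\,\sup E$.
\end{lemma}

\begin{proof}
By \eqref{eq:chord} and the invariance of $\mu$, we have $\int_XF\,d\mu=\int_X(E-Lw_+^2)\,d\mu$. For $z\in\M$, insert in \eqref{eq:QS} the sequence equal to $w_+(T^nz)$ for $0\le n\le N$ and to zero otherwise. Since $Q_S\le0$, dropping the two non-negative end terms leaves
\[
\sum_{n=1}^N(E-Lw_+^2)(T^nz)\le (Lw_+^2)(z).
\]
Integrate over the invariant set $X\cap\M$, divide by $N$ and let $N\to\infty$. This gives $\int_{X\cap\M}(E-Lw_+^2)\,d\mu\le0$. On $X\setminus\M$ the integrand is at most $\sup E$.
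\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Take $X=\A$ and $w_\pm=1$. Then $E=2\rho\sin\delta\le2/\beta$ and $F=2h''\sin\delta$, so
\[
\frac2\beta\,\mu(\A\setminus\M)\ge\pi\int_0^{2\pi}\rho h''\,d\psi=\pi\int_0^{2\pi}(h''^2-h'^2)\,d\psi\ge12\pi\dist^2(h,W).
\]
The last step is Parseval's identity, with $n^4-n^2\ge12$ for $|n|\ge2$. If either side of the theorem vanishes, then $h\in W$ and $\gamma$ is a circle. For a circle, rotations give the Jacobi field $\xi_n=1$ along every orbit, so $\M=\A$ by Theorem \ref{thm:criterion}.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{thm:main}. Birkhoff's theorem says that a rotational (simple, closed, non-contractible) invariant curve of an area-preserving twist map is the graph of a continuous function; see \cite{Siburg}. Thus $\alpha=\{\delta=d(\psi)\}$ and $\mathcal A=\{0<\delta<d(\psi)\}$. Both sides of $\alpha$ are invariant, because $T$ preserves each end of the cylinder. The next lemma is contained in \cite[Theorem 4.1]{BM22}. We follow the proof given there, with a monotonicity argument in place of Aubry--Mather theory.

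\begin{lemma}\label{lem:alpha}
We have $d(\psi+\frac\pi2)=\frac\pi2-d(\psi)$, and $h=R\sin d$ for a constant $R>0$. In particular, $0<d<\frac\pi2$ and $d$ is $C^2$.
\end{lemma}

\begin{proof}
On $\alpha$ the map $T$ lifts to an increasing homeomorphism $f$ of the $\psi$-line. By \eqref{eq:chord} and the hypothesis,
\[
f(\psi)-\psi=d(\psi)+d(f(\psi)),\qquad f^4(\psi)=\psi+2\pi .
\]
Reflect an orbit of $\alpha$ in the origin. We obtain an orbit $(\psi_n,\delta_n)$ with $\psi_4=\psi_0+2\pi$. If it lay in $\mathcal A$, the twist property would give $\psi_{n+1}<f(\psi_n)$ for all $n$, and then $\psi_4<f^4(\psi_0)$, which is false. The other side of $\alpha$ is excluded in the same way. So the orbit lies on $\alpha$, whence $d(\psi+\pi)=d(\psi)$ and $f(\psi+\pi)=f(\psi)+\pi$.

Now $f^2-\pi$ is an increasing involution of $\R$, hence the identity. Therefore $\pi=f^2(\psi)-\psi=2\big(d(\psi)+d(f(\psi))\big)$. This gives $f(\psi)=\psi+\frac\pi2$ and the first claim.

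Put $k(\psi)=h(\psi+\frac\pi2)$. At the points of $\alpha$ over $\psi$ and $\psi+\frac\pi2$, the relation $p_+=p_-\circ T$ reads
\[
(h\cos d-k\sin d)\pm(h'\sin d+k'\cos d)=0 ,
\]
so both brackets vanish. The first gives $(h,k)=R(\sin d,\cos d)$ with $R=\sqrt{h^2+k^2}$. The second then gives $hh'+kk'=0$, so $R$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Lemma \ref{lem:average} with $X=\mathcal A$ and $w_\pm=p_\pm$. Here
\begin{align*}
E&=2\rho h^2\sin\delta\cos^2\delta,\\
t_+p_+^2-t_-p_-^2&=2\sin\delta\,\big(hh'^2(2\cos^2\delta-\sin^2\delta)-h^3\cos^2\delta\big).
\end{align*}
Set $\ell=h'/h$, so that $\rho-h=h(\ell'+\ell^2)$. Adding the two lines, we obtain
\begin{equation}\label{eq:F}
F\sin\delta=2h^3\Big(\ell'\sin^2\delta\cos^2\delta+\ell^2\,\partial_\delta(\sin^3\delta\cos\delta)\Big).
\end{equation}

\smallskip\noindent\emph{Integration in $\delta$.}
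Let $\Phi(\psi)=\int_0^{d(\psi)}\sin^2\delta\cos^2\delta\,d\delta$. From $h=R\sin d$ we get $d'=\ell\tan d$, hence $\Phi'=\ell\sin^3d\cos d$. So the bracket in \eqref{eq:F} integrates over $0<\delta<d(\psi)$ to $\ell'\Phi+\ell\Phi'$, and
\begin{equation}\label{eq:total}
\int_{\mathcal A}F\,d\mu=2\int_0^{2\pi}\rho h^3\,(\ell\Phi)'\,d\psi .
\end{equation}

\smallskip\noindent\emph{Integration in $\psi$.}
Let $u=h^2$. Since $|\gamma|^2=h^2+h'^2$, we have $\frac12(u''+4u)=\rho h+|\gamma|^2$ and $(|\gamma|^2)'=2\rho h'$. Thus, for any $C^1$ function $g$,
\begin{equation}\label{eq:parts}
\tfrac12(u''+4u)(ug)'=\rho h^3g'+\big(|\gamma|^2ug\big)' .
\end{equation}
Take $g=\ell\Phi$, for which $ug=\frac12\Phi u'$. Then \eqref{eq:total} becomes
\[
\int_{\mathcal A}F\,d\mu=\frac12\int_0^{2\pi}(u''+4u)(\Phi u')'\,d\psi .
\]
By Lemma \ref{lem:alpha}, the shift $\psi\mapsto\psi+\frac\pi2$ turns $u$ into $R^2-u$. It turns $\Phi$ into $\frac\pi{16}-\Phi$, because $\sin^2\delta\cos^2\delta$ is symmetric about $\frac\pi4$ and has integral $\frac\pi{16}$ over $[0,\frac\pi2]$. The constant $R^2$ multiplies a derivative and contributes nothing. So the last integral is unchanged when $\Phi$ is replaced by $\frac\pi{16}-\Phi$, and hence also when $\Phi$ is replaced by their mean $\frac\pi{32}$. As $u$ is $\pi$-periodic,
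\begin{equation}\label{eq:identity}
\int_{\mathcal A}F\,d\mu=\frac\pi{32}\int_0^{\pi}(u''^2-4u'^2)\,d\psi .
\end{equation}

\smallskip\noindent\emph{The estimate.}
Since $u(\psi+\frac\pi2)=R^2-u(\psi)$, the only frequencies in $u$ are $n=0,\pm2,\pm6,\pm10,\dots$. The number $n^4-4n^2$ is zero for $n=0,\pm2$ and is at least $1152$ for $|n|\ge6$. By \eqref{eq:identity} and Parseval's identity,
\[
\int_{\mathcal A}F\,d\mu\ge36\pi\dist^2(h^2,U).
\]
On the other hand,
\[
2h(\psi)=h(\psi)+h(\psi+\pi)=\int_0^\pi\rho(\psi+\theta)\sin\theta\,d\theta\le\frac2\beta ,
\]
and $\sin\delta\cos^2\delta\le\frac2{3\sqrt3}$. Hence $E\le\frac4{3\sqrt3}\beta^{-3}$, and Lemma \ref{lem:average} yields
\[
\mu(\mathcal A\setminus\M)\ge27\sqrt3\,\pi\,\beta^3\dist^2(h^2,U).
\]

\smallskip\noindent\emph{Sharpness.}
If either side vanishes, then $h^2\in U$. So $h^2$ is a positive definite quadratic form in $(\cos\psi,\sin\psi)$, and $\gamma$ is an ellipse. Conversely, in an ellipse $T$ preserves the Joachimsthal integral $\sin\delta/h$ (see \cite{Tab}), and with it the Hamiltonian vector field of this function. Up to an overall sign, the $s$-component of this field is $\cot\delta/h$, which is positive on $\mathcal A$ because $d<\frac\pi2$. It is therefore a positive Jacobi field along each orbit in $\mathcal A$. By Theorem \ref{thm:criterion} we get $\mathcal A\subseteq\M$, and both sides vanish.
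\end{proof}

\begin{remark}
Up to normalization, \eqref{eq:identity} is the identity of \cite[Lemma 5.1]{BM22}. Formula \eqref{eq:total} shows why ellipses and the Wirtinger inequality appear in it. For smooth $h$, formula \eqref{eq:parts} amounts to $(\rho h^3)'=\frac12u\,(u'''+4u')$, so the factor $\rho h^3$ is constant exactly for ellipses centered at the origin.
\end{remark}

\end{document}
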